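\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\twp}{\mathsf{tw_p}}
\newcommand{\twd}{\mathsf{tw_d}}
\newcommand{\twi}{\mathsf{tw_i}}
\newcommand{\scw}{\mathsf{scw}}
\newcommand{\mtw}{\mathsf{mtw}}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\mimw}{\mathsf{mimw}}
\newcommand{\sat}{\mathsf{sat}}

\title{A Direct Translation between Graph Width Measures\\ for CNF-Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mengel and Wallon compared seven graph width measures on CNF-encodings with
auxiliary variables. Their main theorem divides the measures into two classes,
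with constant factors between the optimal widths inside a class and a
logarithmic factor between the classes. We give a short, self-contained proof in
which one construction handles all pairs of measures. It uses no knowledge
compilation and increases the size of an encoding only polynomially. One
implication of the theorem is false as printed: its logarithm has to be that of
the size of the encoding, not that of the number of inputs. We prove it in this
form, which is optimal and gives the printed bound for encodings of polynomial
size. All other implications are proved as printed.
\end{abstract}

\section{Introduction}

Satisfiability and model counting become tractable when a graph associated to the
input formula has small width. This is known for primal, dual and incidence
treewidth~\cite{SS10}, signed cliquewidth~\cite{FMR08}, modular
treewidth~\cite{PSS16}, cliquewidth~\cite{SlS13} and, given a decomposition,
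MIM-width~\cite{STV15}. On a fixed formula these measures can be far apart.
Mengel and Wallon~\cite{MW20} asked how they compare when only the encoded
function is fixed and auxiliary variables are allowed. They divided the measures
into the classes
\[A=\{\twp,\twd,\twi,\scw\}\qquad\text{and}\qquad B=\{\mtw,\cw,\mimw\}.\]
Write $w(f)$ for the least $w$-width of an encoding of a function $f$ in $n$
variables. Their main theorem~\cite[Theorem~23]{MW20} asserts that, for $k\ge1$,
\begin{align}
w_1(f)\le k\log n&\ \Rightarrow\ w_2(f)=O(k)
  &&\text{for $w_1\in A$, $w_2\in B$,}\label{eq:one}\\
w_2(f)\le k&\ \Rightarrow\ w_1(f)=O(k\log n)
  &&\text{for $w_1\in A$, $w_2\in B$,}\label{eq:two}\\
w_1(f)\le k&\ \Rightarrow\ w_2(f)=O(k)
  &&\text{for $w_1,w_2$ in the same class.}\label{eq:three}
\end{align}
For the three treewidths, \eqref{eq:three} was known
before~\cite{SS10b,BKM11,LMM18}. The proof in~\cite{MW20} compiles a formula into
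a structured DNNF~\cite{BCMS15}, forgets variables there~\cite{CM19}, and encodes
the proof trees of the result. To get from primal treewidth to the other measures,
it uses one construction for modular treewidth and cliquewidth, a detour through
special treewidth for signed cliquewidth, and~\cite{SS10b} for dual treewidth.

Our main contribution is a single translation that replaces all these steps
(Theorem~\ref{thm:translate}). Across each cut of a decomposition, a few bits
describe which clauses on one side are satisfied by the variables on the other. We
take these bits as auxiliary variables, state that neighboring descriptions agree,
and write this statement in CNF, handling the bits in blocks of size $b$. The
choice $b=1$ makes all measures in $A$ small at once, and a logarithmic $b$ does
the same for $B$.

Our second contribution is a correction: \emph{implication~\eqref{eq:two} is false
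without a bound on the size of the encoding.} The CNF with one clause for each
non-model of $f$ has a complete bipartite incidence graph, so $w_2(f)\le2$ for all
$f$ and all $w_2\in B$, whereas $w_1(f)$ can be linear in $n$
(Theorem~\ref{thm:size}). The compilation bound behind~\eqref{eq:two} is a power
of the number of clauses, and~\cite{MW20} uses it as a power of the number of
variables. We prove \eqref{eq:one} and~\eqref{eq:three} as stated,
and~\eqref{eq:two} with the logarithm of the size of the encoding in place of
$\log n$ (Corollary~\ref{cor:mw}). The same CNF shows that statements about $B$
are only informative when size is taken into account, so we prove more: all three
implications hold when the encodings on both sides have polynomial size
(Theorem~\ref{thm:main}). This does not come out of the route through DNNF, whose
output is exponential in the width.

Several ingredients come from earlier work. The sets of clauses satisfied across a
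cut, their recurrences and the induced matching argument are due to S{\ae}ther,
Telle and Vatshelle~\cite{STV15}, who build on~\cite{SlS13}. These sets were
counted for signed cliquewidth in~\cite{BCM15} and for treewidth in~\cite{BCMS15}.
Variables for gates go back to Tseitin~\cite{Tse68}, copies of variables along a
tree appear in~\cite{SS10b,IY15}, and blocks of logarithmic size are used
in~\cite{Men16} and~\cite[Theorem~13]{MW20}. What we add is that the sets can be
decoded by small formulas and put directly into an encoding, and that one way of
writing the result serves all seven measures. We prove everything we use beyond
textbook properties of trees and tree decompositions.

\section{Preliminaries}

\subsection{Formulas and Encodings}

A CNF-formula $F$ consists of a set of variables and a set of clauses over them.
As usual, no clause contains a variable with both signs. The \emph{size} $|F|$ is
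the number of variables plus the number of clauses. We say that $F$ \emph{encodes}
a function $f$ in variables $X$ if $X$ is a subset of the variables of $F$ and the
models of $f$ are exactly the restrictions to $X$ of the models of $F$. Throughout,
$n=|X|\ge2$, logarithms are binary, and all hidden constants are absolute.

A \emph{Boolean formula} is a rooted tree of gates. Its leaves read variables or
constants, and its other gates apply connectives of arity at most two. Its size is
the number of gates.

\subsection{Graphs and Width Measures}

The \emph{incidence graph} of $F$ joins each clause to the variables occurring in
it. In the \emph{signed} incidence graph, each edge also carries the sign of the
occurrence. The \emph{primal graph} joins variables that share a clause, and the
\emph{dual graph} joins clauses that share a variable. The treewidths of the
incidence, primal and dual graphs are $\twi(F)$, $\twp(F)$ and $\twd(F)$.

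Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. Keeping
one vertex from each class of twins in the incidence graph leaves a graph whose
treewidth is the \emph{modular treewidth} $\mtw(F)$. The \emph{cliquewidth}
$\cw(F)$ is the least number of labels with which the incidence graph can be built
from labeled single vertices by disjoint unions, renamings of labels, and joins,
which add all edges between two different labels. For the \emph{signed
cliquewidth} $\scw(F)$, one builds the signed incidence graph, and each join gives
one sign to all of its edges.

A \emph{layout} of $F$ is a tree whose leaves are the variables and clauses of $F$
and whose other nodes have degree three. It has fewer than $2|F|$ nodes. For
adjacent nodes $s,t$, let $L_{st}$ be the set of leaves on the side of $s$ of the
edge $st$. The ordered pairs $(L_{st},L_{ts})$ are the \emph{cuts} of the layout.
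An \emph{induced matching across} a cut is an induced matching in the graph formed
by the incidence edges that cross it. The \emph{MIM-width} $\mimw(F)$ is the least
$k$ such that, in some layout, all these matchings have at most $k$
edges~\cite{Vat12}. All seven measures are at most $|F|$.

The next lemma collects standard facts about cuts, see e.g.~\cite{Vat12,BCM15}.

\begin{lemma}\label{lem:cuts}
Let $k=w(F)$. Then $F$ has a layout in which every cut satisfies the following.
\begin{enumerate}
\item[a)] If $w\in\{\twp,\twd,\twi\}$, a set of at most $k+2$ vertices meets all
crossing edges.
\item[b)] If $w=\scw$, one side splits into at most $k$ classes such that the
vertices of a class have the same signed edges to the other side.
\item[c)] If $w\in B$, induced matchings across the cut have at most $k+1$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a tree of maximum degree three that has the vertices among its
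leaves, since deleting the other leaves and suppressing nodes of degree two creates
no new cuts.

a) Take a tree decomposition of width $k$ of any graph. By duplicating bags, make
the degree at most three and give every vertex a leaf of its own whose bag contains
it. If an edge $uv$ crosses the cut of a tree edge $st$, then $u$ or $v$ occurs in
bags on both sides and hence in the bag of $s$. So $k+1$ vertices meet all crossing
edges. It remains to note that $\twi\le\twp+1$: the variables of a clause form a
clique, so they lie in a bag, to which we attach a copy enlarged by the clause.
Symmetrically, $\twi\le\twd+1$.

b) Use the parse tree of a construction with $k$ labels. Each cut separates the
vertices of a subterm from the rest. All crossing edges are added after this
subterm, by operations that treat its equally labeled vertices alike.

c) For $\mimw$ this is the definition. An induced matching cannot use two vertices
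on one side that have the same neighbors on the other, so the argument of b)
settles $\cw$. For $\mtw$, apply the argument of a) to the graph with one vertex
per class of twins, and expand each leaf into a binary tree on its class. A cut
inside such a tree has only twins on one side, which gives the bound $1$. Any other
cut splits no class, so an induced matching across it uses each class at most once.
It thus yields a matching across the corresponding cut of the smaller graph, and
has at most $k+1$ edges.
\end{proof}

\section{Translating between Width Measures}

In this section, we prove the following theorem and derive the relations between
the measures from it. The only difference between the two classes lies in the
number
\[K_w(F):=\begin{cases}
2\,(w(F)+2)&\text{if }w\in A,\\
(w(F)+1)\,\lceil\log|F|\rceil&\text{if }w\in B.
\end{cases}\]

\begin{theorem}\label{thm:translate}
Let $F$ encode $f$, let $w\in A\cup B$, and let $b\ge1$ be an integer. Then $f$ has
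an encoding $F'$ of size $|F|^{O(1)}4^b$ such that
\[w'(F')=O(\lceil K_w(F)/b\rceil)\]
for all $w'\in B$ and, if $b=1$, also for all $w'\in A$.
\end{theorem}

We fix $F$ and $w$, write $k=w(F)$ and $K=K_w(F)$, and let $T$ be the layout from
Lemma~\ref{lem:cuts}.

\subsection{From Width to Short Codes}

For a cut $(L,R)$ and an assignment $\alpha$ to the variables of $F$, let
$\sat(L,\alpha)$ be the set of clauses in $R$ that contain a true literal whose
variable is in $L$. We show that $K$ bits describe this set in a way that is easy
to decode.

\begin{lemma}\label{lem:code}
For every cut $(L,R)$ of $T$ there are Boolean formulas $\varphi_C(z)$ of size
$|F|^{O(1)}$, one for each clause $C\in R$, in a common tuple $z$ of $K$ variables,
such that for every $\alpha$ some value of $z$ gives
\[\{C\mid\varphi_C(z)=1\}=\sat(L,\alpha).\]
\end{lemma}
\begin{proof}
Let first $w\in A$. It suffices to list at most $K$ sets $S_i$ of clauses such that
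every $\sat(L,\alpha)$ is a union of listed sets, for then we can take
$\varphi_C:=\bigvee_{i\,:\,C\in S_i}z_i$. For a literal $\ell$ with variable in $L$,
let $S(\ell)$ be the set of clauses in $R$ containing $\ell$. Then $\sat(L,\alpha)$
is the union of the $S(\ell)$ over the true literals $\ell$.
\begin{itemize}
\item In case a) of Lemma~\ref{lem:cuts}, let $M$ be the set meeting all crossing
edges. List $S(\ell)$ for the literals with variable in $M\cap L$, and $\{C\}$ for
the clauses $C\in M\cap R$. For every literal $\ell$, either $S(\ell)$ is listed or
all its members are listed as singletons.
\item In case b), if $L$ is split into classes, there are at most $2k$ distinct
sets $S(\ell)$, and we list them. If $R$ is split, we list the set of clauses of
each class. Every $S(\ell)$ is a union of these.
\end{itemize}

Now let $w\in B$, and write $C_L$ for the set of literals of $C$ with variable in
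$L$. Given $\alpha$, let $U$ be the set of clauses in $R$ outside $\sat(L,\alpha)$,
and let $\Lambda:=\bigcup_{C\in U}C_L$. All literals in $\Lambda$ are false, so a
clause $C\in R$ lies in $\sat(L,\alpha)$ if and only if $C_L\not\subseteq\Lambda$.

Choose a minimal $S\subseteq U$ with $\bigcup_{D\in S}D_L=\Lambda$. For each
$D\in S$, some literal of $D_L$ lies in no other member of $S$. Its negation is
true, so it lies in no member of $S$ at all. Matching each $D$ with the variable of
this literal therefore gives an induced matching across the cut, and $|S|\le k+1$.

Let $z$ consist of $k+1$ fields of $\lceil\log|F|\rceil$ bits, each of which names
a clause or nothing, and put
\[\varphi_C:=\bigvee_{\ell\in C_L}\ \bigwedge_{i=1}^{k+1}
\neg\,(\text{field $i$ names a clause containing $\ell$}).\]
When the fields name exactly the members of $S$, this says
$C_L\not\subseteq\Lambda$, as required. The test in parentheses is a DNF with at
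most $|F|$ terms, so $\varphi_C$ has polynomial size.
\end{proof}

\begin{example}
Let $R$ contain three clauses with $C_L=\{x\}$, $D_L=\{x,\neg y\}$ and $E_L=\{y\}$.
For $x=0$ and $y=1$ we get $U=\{C,D\}$ and $S=\{D\}$. The name of $D$ alone tells us
that $\Lambda=\{x,\neg y\}$, and hence that $\sat(L,\alpha)=\{E\}$.
\end{example}

\subsection{From Codes to Local Conditions}

We next evaluate every clause along $T$, toward its own leaf. For each ordered pair
$s,t$ of adjacent nodes, let $z_{st}$ be a tuple of $K$ fresh variables. A node $s$
\emph{sees} the tuples $z_{st}$ and $z_{ts}$ for its neighbors $t$, and it sees
itself if it is a variable of $F$.

\begin{lemma}\label{lem:local}
There are Boolean formulas $\Phi_s$ of size $|F|^{O(1)}$, one for each node $s$ of
$T$ and reading only variables that $s$ sees, such that $F$ is equivalent to
$\exists (z_{st})_{s,t}\ \bigwedge_s\Phi_s$.
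\end{lemma}
\begin{proof}
For a clause $C\in L_{ts}$, let $[C]_{st}$ be the formula $\varphi_C(z_{st})$ that
Lemma~\ref{lem:code} gives for the cut $(L_{st},L_{ts})$. Let $C|_s$ be the literal
of $s$ in $C$ if $s$ is a variable occurring in $C$, and $0$ otherwise. We define
$\Phi_s$ as the conjunction of
\begin{equation}\label{eq:rec}
[C]_{st}\ \leftrightarrow\ \Big(C|_s\ \vee\bigvee_{r\in N(s)\setminus\{t\}}[C]_{rs}\Big)
\end{equation}
over all $t\in N(s)$ and all clauses $C\in L_{ts}$. If $s$ is a clause and $t$ is
its neighbor, we add the conjunct $[s]_{ts}$.

Fix $\alpha$. The set $L_{st}$ is $\{s\}$ if $s$ is a leaf, and otherwise it is the
union of the two sets $L_{rs}$ with $r\ne t$. So, by induction on $|L_{st}|$, the
conditions~\eqref{eq:rec} all hold if and only if every $[C]_{st}$ has the truth
value of ``$C\in\sat(L_{st},\alpha)$''. By Lemma~\ref{lem:code}, the tuples $z_{st}$
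can be chosen so that this is the case. The additional conjunct at a clause $s$
then says that $\alpha$ satisfies $s$, because $L_{ts}$ contains all variables
of~$F$.
\end{proof}

\subsection{Back to CNF-Formulas}

The last step is Tseitin's encoding, with local copies of the variables passed from
gate to gate in blocks.

\begin{lemma}\label{lem:cnf}
Let $\Psi$ be a Boolean formula with $m$ gates over a set of variables that is
partitioned into blocks of size at most $b$. Suppose that each block has a
\emph{range}, a non-empty connected set of gates containing all leaves that read
from the block, and that no gate lies in more than $q\ge1$ ranges. Then $\Psi$ has
an encoding $F'$ of size $O(mq4^b)$ with $w'(F')=O(q)$ for all $w'\in B$ and, if
$b=1$, also for all $w'\in A$.
\end{lemma}
\begin{proof}
Give every gate $g$ a fresh variable $y_g$ and a copy $Z^g$ of each block $Z$ whose
range contains $g$. One copy of each block is the block itself, and the others are
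fresh. At $g$ we impose the following constraints.
\begin{itemize}
\item The variable $y_g$ equals the connective of $g$ applied to the variables $y_h$
of its children $h$. At a leaf, it equals instead the constant read, or the copy in
$Z^g$ of the variable read. At the root, it also equals $1$. The scope consists of
$y_g$ and the $y_h$ or, at a leaf reading from $Z$, of $y_g$ and all of $Z^g$.
\item $Z^g=Z^p$ for every block $Z$ whose range contains both $g$ and its parent
$p$. The scope is $Z^g\cup Z^p$.
\end{itemize}
Since ranges are connected, all copies of a block are forced to agree, and so the
constraints encode $\Psi$. We obtain $F'$ by writing, for each constraint and each
assignment to its scope that violates it, the clause on the \emph{whole} scope that
excludes this assignment. Scopes have at most $2b+1$ variables, which gives the size
bound.

Call each set $\{y_g\}$, each copy $Z^g$ and the set of clauses of each constraint a
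\emph{group}. Scopes are unions of groups, so the vertices of a group have the same
neighbors in the incidence graph. If $b=1$, a group has at most $8$ vertices. Let
$P_g$ be the union of the at most $r:=2q+2$ groups introduced at $g$. Every edge of
the incidence graph lies inside one $P_g$ or runs between the sets of a gate and its
parent. The width bounds follow from these facts alone.

\emph{Treewidths.} Assign to $g$ the bag formed by $P_g$ and the sets $P_h$ of its
at most three neighbors $h$. The bags containing a given vertex form a star, and
each vertex of $P_g$ lies in the bag of $g$ together with all its neighbors.
Restricted to the relevant vertices, the bags are thus a tree decomposition of each
of the incidence, primal and dual graphs. For $b=1$, all three treewidths are less
than $32r$. For any $b$, deleting twins leaves at most one vertex per group, so
$\mtw(F')<4r$.

\emph{Cliquewidths.} We use three palettes of $r$ labels and a dummy label. Going up
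$\Psi$, we build for each $g$ the subgraph induced by the sets $P_h$ of $g$ and its
descendants, so that the groups in $P_g$ have distinct labels from the first palette
and all other vertices have the dummy label. To do so, move the graphs of the at
most two children to the second and third palettes, and take their disjoint union
with the new vertices $P_g$. Add the missing edges by joining pairs of groups, and
rename the second and third palettes to the dummy label. Hence $\cw(F')\le3r+1$, and
$\mimw(F')\le3r+2$ by Lemma~\ref{lem:cuts}\,c). If $b=1$, do the same with single
vertices in place of groups. Each join then adds one edge, whose sign we can choose,
so $\scw(F')\le24r+1$.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof (of Theorem~\ref{thm:translate})]
Root $T$, define $\Psi_s:=\Phi_s\wedge\bigwedge_{t\text{ child of }s}\Psi_t$ with the
formulas of Lemma~\ref{lem:local}, and let $\Psi$ be the formula of the root. It has
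size $|F|^{O(1)}$, and every encoding of $\Psi$ encodes $f$. Say that $s$ \emph{owns}
the gates of $\Phi_s$ and the $\wedge$-gates added in the definition of $\Psi_s$. The
gates owned by one node, or by two adjacent nodes, form a connected set.

Split each $z_{st}$ into $\lceil K/b\rceil$ blocks of size at most $b$, whose range is
the set of gates owned by $s$ or $t$. Each variable $x$ of $F$ is a block by itself,
whose range is the set of gates owned by the leaf $x$. Now apply Lemma~\ref{lem:cnf}
with $q=6\lceil K/b\rceil+1$, noting that $q\le|F|^{O(1)}$.
\end{proof}

We come to the main result. Let $w(f,N)$ be the least $w$-width of an encoding of $f$
of size at most $N$, or $\infty$ if there is no such encoding.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for all functions $f$ in $n$
variables, all $N\ge n$ and all $k\ge1$.
\begin{enumerate}
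\item[a)] If $w_1\in A$ and $w_2\in B$, then
\[w_1(f,N)\le k\log N\ \Rightarrow\ w_2(f,N^c)\le ck\]
and
\[w_2(f,N)\le k\ \Rightarrow\ w_1(f,N^c)\le ck\log N.\]
\item[b)] If $w_1,w_2\in A$ or $w_1,w_2\in B$, then
\[w_1(f,N)\le k\ \Rightarrow\ w_2(f,N^c)\le ck.\]
\end{enumerate}
\end{theorem}
\begin{proof}
The encoding given by the hypothesis has $K=O(k)$ in part b) for the class $A$, and
$K=O(k\log N)$ in the three other cases. Apply Theorem~\ref{thm:translate} with $b=1$
if the conclusion is about a measure in $A$, and with $b=\lceil\log N\rceil$ if it is
about a measure in $B$. In both cases the new encoding has size $N^{O(1)}$.
\end{proof}

For $N=n^{O(1)}$ we have $\log N=\Theta(\log n)$, so this gives
\eqref{eq:one}--\eqref{eq:three} for encodings of polynomial size. Without a size
bound, we get the following.

\begin{corollary}\label{cor:mw}
Implications \eqref{eq:one} and~\eqref{eq:three} hold as stated. Moreover, if $f$ has
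an encoding $F$ with $w_2(F)\le k$ for some $w_2\in B$, then $w_1(f)=O(k\log|F|)$ for
all $w_1\in A$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $N$ the size of an encoding that witnesses the
hypothesis. For~\eqref{eq:one}, use $\log n\le\log N$.
\end{proof}

We remark that, as in~\cite{MW20}, the new auxiliary variables can be made dependent
at an exponential cost. Add to $\Phi_s$ the condition that each $z_{st}$ is the
lexicographically first string giving its values $[C]_{st}$. Then every model of $F$
has exactly one extension to a model of $F'$. The width bounds are unchanged, and the
size bound is multiplied by $2^{O(K)}$.

\section{Width, Communication and Size}

This section is not needed for Theorem~\ref{thm:main}. It shows that the change
to~\eqref{eq:two} cannot be avoided. We start with a bound on non-deterministic
communication complexity, by the kind of argument used in~\cite{BKM11}. It gives the
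lower bounds of~\cite[Corollaries~10 and~12]{MW20}, the latter with $\log|F|$ in
place of $\log n$.

\begin{proposition}\label{prop:cc}
Let $F$ encode $f$ and let $w\in A\cup B$. There is a partition $(Y,Y')$ of $X$ with
$|Y|,|Y'|\ge n/3$ such that $f$ is a disjunction of $4^{K_w(F)}$ functions of the form
$g(Y)\wedge h(Y')$.
\end{proposition}
\begin{proof}
Since the layout $T$ has maximum degree three, it has an edge $st$ with at least $n/3$
variables of $X$ on each side. The formulas of Lemma~\ref{lem:local} on the two sides
share only the variables in $z_{st}$ and $z_{ts}$. For each of the $4^K$ values of
these, quantify the remaining auxiliary variables separately on each side to get $g$
and $h$.
\end{proof}

\begin{theorem}\label{thm:size}
Every function $f$ in $n$ variables has $w(f,2^n+n)\le2$ for all $w\in B$. However,
for every $n\ge6$ there is a function $f$ with $w(f)>n/12-3$ for all $w\in A$.
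\end{theorem}
\begin{proof}
For each non-model of $f$, take the clause on all $n$ variables that excludes it. The
incidence graph is complete bipartite, possibly with an empty side. So $\cw\le2$,
$\mtw\le1$ and $\mimw\le1$.

For the second claim, count the functions that have a representation as in
Proposition~\ref{prop:cc} with at most $2^{n/3-2}$ terms. There are at most $2^n$
partitions, and at most $2^{2^{2n/3}}$ choices for each $g$ and each $h$. This gives at
most $2^{n+2^{n-1}}<2^{2^n}$ functions. For any other function, every encoding $F$ has
$K_w(F)>n/6-1$, and so $w(F)>n/12-3$ for $w\in A$.
\end{proof}

Thus~\eqref{eq:two} fails already for $k=2$. Taking $N=2^n+n$ also shows that the
factor $\log N$ in the second implication of Theorem~\ref{thm:main}\,a) cannot be
replaced by $o(\log N)$.

\section{Conclusion}

The relations between the seven width measures come from one fact: the information
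crossing a cut has a short code that small formulas can decode. The code has $O(k)$
bits for the measures in $A$ and $O(k\log|F|)$ bits for those in $B$. This proves the
theorem of Mengel and Wallon, with the necessary correction to one implication, while
keeping all encodings polynomial in the size of the original one.

Two questions remain. First, Mengel and Wallon ask whether the number of clauses in
their translation to primal treewidth has to be exponential in the width. By
Theorem~\ref{thm:translate} it does not, if polynomial dependence on $|F|$ is allowed,
but our construction does not keep auxiliary variables dependent at this size. Can both
be achieved together for all seven measures? Second, our proof applies to every measure
for which an analogue of Lemma~\ref{lem:code} holds. It would be interesting to know
which other tractable classes of CNF-formulas have such codes.

\begin{thebibliography}{99}

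\bibitem{BCMS15}
S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky.
On compiling CNFs into structured deterministic DNNFs. In \emph{SAT}, 2015.

\bibitem{BCM15}
J.~Brault-Baron, F.~Capelli, and S.~Mengel.
Understanding model counting for $\beta$-acyclic CNF-formulas. In \emph{STACS}, 2015.
Full version arXiv:1405.6043.

\bibitem{BKM11}
I.~Briquel, P.~Koiran, and K.~Meer.
On the expressive power of CNF formulas of bounded tree- and clique-width.
\emph{Discrete Applied Mathematics}, 159(1), 2011.

\bibitem{CM19}
F.~Capelli and S.~Mengel.
Tractable QBF by knowledge compilation. In \emph{STACS}, 2019.

\bibitem{FMR08}
E.~Fischer, J.~A. Makowsky, and E.~V. Ravve.
Counting truth assignments of formulas of bounded tree-width or clique-width.
\emph{Discrete Applied Mathematics}, 156(4), 2008.

\bibitem{IY15}
Y.~Iwata and Y.~Yoshida.
On the equivalence among problems of bounded width. In \emph{ESA}, 2015.
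arXiv:1509.01014.

\bibitem{LMM18}
M.~Lampis, S.~Mengel, and V.~Mitsou.
QBF as an alternative to Courcelle's theorem. In \emph{SAT}, 2018.

\bibitem{Men16}
S.~Mengel.
Parameterized compilation lower bounds for restricted CNF-formulas.
In \emph{SAT}, 2016. arXiv:1604.06715.

\bibitem{MW20}
S.~Mengel and R.~Wallon.
Graph width measures for CNF-encodings with auxiliary variables.
\emph{Journal of Artificial Intelligence Research}, 67:409--436, 2020.
Statements and their numbers are quoted from arXiv:1905.05290.

\bibitem{PSS16}
D.~Paulusma, F.~Slivovsky, and S.~Szeider.
Model counting for CNF formulas of bounded modular treewidth.
\emph{Algorithmica}, 76(1), 2016.

\bibitem{STV15}
S.~H. S{\ae}ther, J.~A. Telle, and M.~Vatshelle.
Solving \#SAT and MaxSAT by dynamic programming.
\emph{Journal of Artificial Intelligence Research}, 54, 2015.
Preliminary version arXiv:1402.6485.

\bibitem{SS10}
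M.~Samer and S.~Szeider.
Algorithms for propositional model counting.
\emph{Journal of Discrete Algorithms}, 8(1), 2010.

\bibitem{SS10b}
M.~Samer and S.~Szeider.
Constraint satisfaction with bounded treewidth revisited.
\emph{Journal of Computer and System Sciences}, 76(2), 2010.

\bibitem{SlS13}
F.~Slivovsky and S.~Szeider.
Model counting for formulas of bounded clique-width. In \emph{ISAAC}, 2013.

\bibitem{Tse68}
G.~S. Tseitin.
On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, 1968.

\bibitem{Vat12}
M.~Vatshelle.
\emph{New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.

\end{thebibliography}

\end{document}
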